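\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Tail}{Tail}

\begin{document}

\title{A Short Proof of Continuity for the Two-Phase Stefan Problem with Anomalous Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Athanasopoulos, Caffarelli and Milakis showed that bounded weak solutions of the non-local two-phase Stefan problem, and of non-local equations of porous medium type, are continuous. We give a short, self-contained proof. It uses no De Giorgi or Moser iteration, no Sobolev or isoperimetric inequality, and no information on where the nonlinearity is singular. It allows any number of phases and yields a Dini modulus of continuity, which improves to a H\"older modulus in the porous medium case.
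\end{abstract}

\section{Introduction}\label{intr}

We are concerned with the interior continuity of bounded solutions of
\begin{equation}\label{problem}
\begin{cases}
\partial_t\beta(u)\ni Lu & \text{in } Q:=\Omega\times(0,T],\\
u=0 & \text{in } \Omega^c\times(0,T],\\
u(\cdot,0)=u_0 & \text{in } \Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$ is open,
$$Lu(x,t)=\int_{\R^n}(u(y,t)-u(x,t))K(x,y,t)\,dy,$$
and $K$ is a measurable kernel such that, with $\alpha\in(0,2)$ and $\Lambda\geq1$,
\begin{equation}\label{kernel}
\frac{\one_{\{|x-y|\leq2\}}}{\Lambda|x-y|^{n+\alpha}}\leq K(x,y,t)=K(y,x,t)\leq\frac{\Lambda}{|x-y|^{n+\alpha}}.
\end{equation}
Two kinds of nonlinearity are considered in \cite{ACM}:
\begin{itemize}
\item[(i)] the Stefan graph, given by $\beta(s)=as-1$ for $s<0$, $\beta(0)=[-1,1]$ and $\beta(s)=bs+1$ for $s>0$, where $a,b>0$;
\item[(ii)] continuous functions with $\beta(0)=0$ which are differentiable away from $0$, with $\beta'\geq c_1>0$ and with $\beta'$ bounded on compact subsets of $\R\setminus\{0\}$.
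\end{itemize}
For continuity we need only one property that they share:
\begin{equation}\label{phi}
\phi:=\beta^{-1}\ \text{is a nondecreasing, $c_1^{-1}$-Lipschitz function from $\R$ onto $\R$}.
\end{equation}
In case (i), $c_1=\min\{a,b\}$. We call $u$ the temperature and $v\in\beta(u)$ the enthalpy.

Our main result, Theorem \ref{mth}, says that under (\ref{phi}) every bounded weak solution is continuous. Its modulus satisfies the Dini condition and, in particular, is at most $C/|\log r|$. If $\beta$ is of porous medium type, the solution is H\"older continuous. This contains the main theorem of \cite{ACM}, namely Theorem 6.3 there with the moduli of Propositions 6.1 and 6.2. The general modulus in \cite{ACM} is a small power of $1/|\log r|$.

The idea is to follow the oscillation of the enthalpy. From one scale to the next it drops by a fixed multiple of the oscillation of the temperature, up to a tail. The enthalpy is bounded and the tails telescope, so the oscillations of the temperature are summable.

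Weak solutions are defined in \S\ref{prel}. In \S\ref{prest} we prove the one estimate that we need, Lemma \ref{mlemma}, which bounds the enthalpy from below by an earlier average of the temperature. To keep $v$ above a barrier $g$, we show that a negative power of $v-g$ stays integrable. The error terms carry the kernel $|x-y|^{2-n-\alpha}$, which is locally integrable to a power larger than one, and so Young's inequality controls them. In \S\ref{osc-sect} we deduce the drop in oscillation, and in \S\ref{cont} we sum over the scales. The Appendix justifies a chain rule. That rule is standard for the regularized problems on which \cite{ACM} works; proving it in general lets us dispense with approximation and uniqueness.

Continuity in the classical two-phase problem goes back to Caffarelli and Evans \cite{CE}, among others. The fractional Laplacian was handled in \cite{AC} by extension, and the kernels (\ref{kernel}) in \cite{ACM}. Kim, Lee and Prasad \cite{KLP1} obtain a power of the logarithm as modulus, up to the boundary, for operators of fractional $p$-Laplace type with $p>2$. For porous medium equations with rough kernels see \cite{PQR,KLP2,Li}. These works rest on De Giorgi's iteration, combined with alternatives on the size of level sets. Several of them cover situations that we do not consider, such as nonlinear operators or unbounded tails. Our constants degenerate as $\alpha\to2$, so we obtain nothing for the classical problem.

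Several ingredients are borrowed. A barrier that rises at a rate set by the mass of the solution comes from Silvestre's pointwise argument for equations in non-divergence form \cite{S}; see also \cite{SS}, and \cite{KW,Liao} for moving levels in energy estimates. The favorable long-range term that lifts the barrier is the one exploited by Caffarelli, Chan and Vasseur \cite{CCV}. Testing with negative powers goes back to Moser \cite{M}, and for linear $\beta$ Lemma \ref{mlemma} is a form of the weak Harnack inequality of Felsinger and Kassmann \cite{FK}. The Appendix uses the convexity argument of Alt and Luckhaus \cite{AL} to derive entropy inequalities in the spirit of Carrillo \cite{C}; see \cite{AAO} for their non-local form. What we believe to be new is the way the estimate is closed in Lemma \ref{mlemma}, and its use on the enthalpy. No result of the papers just cited is used in the proofs.

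\section{Preliminaries}\label{prel}

At a fixed time $t$, which we often omit from the notation, put
$$D(u,\eta):=\frac12\int_{\R^n}\int_{\R^n}(u(x)-u(y))(\eta(x)-\eta(y))K(x,y,t)\,dy\,dx.$$
Let $U\subset\R^n$ be open and let $I$ be an open interval. A \emph{bounded weak solution} in $U\times I$ is a function
$$u\in L^\infty(\R^n\times I)\cap L^2_{\rm loc}(I;H^{\alpha/2}_{\rm loc}(U)),$$
together with a measurable $v$ satisfying $u=\phi(v)$ a.e.\ in $U\times I$, such that
\begin{equation}\label{weak}
\int_I\int_U v\,\partial_t\eta\,dx\,dt=\int_I D(u,\eta)\,dt\qquad\text{for all }\eta\in C_c^\infty(U\times I).
\end{equation}
By (\ref{phi}), $v$ is bounded. By mollification, (\ref{weak}) extends to all $\eta\in L^2(I;H^{\alpha/2}(\R^n))$ that have compact support in $U\times I$ and bounded $\partial_t\eta$.

Boundedness is also the setting of \cite{ACM}, whose constants depend on the supremum of $|u|$. For (\ref{problem}) with bounded $u_0$ it is given by the maximum principle. The initial and exterior conditions play no other role.

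\medskip
\noindent\textbf{Notations.} Suprema, infima and $\osc:=\sup-\inf$ are essential. We write $s^\pm:=\max\{\pm s,0\}$, $\fint$ for an average, $|A|$ for Lebesgue measure, and
$$Q_r(x_0,t_0):=B_r(x_0)\times(t_0-c_1r^\alpha,t_0).$$
For a number $\tau\in(0,1)$, to be fixed in Lemma \ref{mlemma}, we set
$$\cC:=B_2\times(-\tau,0),\qquad \cC^-:=B_1\times(-\tau,-\tfrac\tau2),\qquad \cC^+:=B_{1/4}\times(-\tfrac\tau2,0),$$
$$\Tail(u^-):=\sup_{-\tau<t<0}\int_{|y|\geq2}\frac{u^-(y,t)}{|y|^{n+\alpha}}\,dy.$$
A constant is \emph{universal} if it depends only on $n$, $\alpha$ and $\Lambda$. The letter $C$ stands for such constants.

\section{Principal estimate}\label{prest}

We begin by recording what the equation gives when it is tested with a function of $v-g$.

\begin{lemma}\label{chain}
Let $(u,v)$ be a bounded weak solution in $\cC$ with $v\geq0$. Let $g$ be Lipschitz in $\cC$, with $g\leq-1$ for $|x|\geq1$. Let $f$ be smooth, nonincreasing and zero on $[1,\infty)$. Put $F(s):=\int_s^\infty f$ and $\eta:=f(v-g)$, extended by zero outside $B_2$. Then
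\begin{equation}\label{chaineq}
\frac{d}{dt}\int_{B_2}F(v-g)\,dx\leq\int_{B_2}\eta\,\partial_tg\,dx+D(u,\eta)
\end{equation}
in the sense of distributions on $(-\tau,0)$. The positive part of the integrand of $D(u,\eta)$ is integrable, locally in time.
\end{lemma}

If $\beta$ is Lipschitz, this is the usual chain rule. The general case is proved in \S\ref{App}.

\begin{lemma}\label{mlemma}
There are universal constants $\tau\in(0,1)$ and $C_0$ with the following property. Suppose that $\phi$ is $1$-Lipschitz with $\phi(0)=0$, and that $(u,v)$ is a bounded weak solution in $\cC$ with $v\geq0$. Then
$$\fint_{\cC^-}u\,dx\,dt\leq C_0\Big(\inf_{\cC^+}v+\Tail(u^-)\Big).$$
\end{lemma}

\begin{proof}
We have $0\leq u\leq v$ in $\cC$. The hypotheses are preserved when $u$ and $v$ are divided by the same positive number. It is therefore enough to assume
$$\fint_{\cC^-}u\,dx\,dt=C_0,\qquad \Tail(u^-)\leq1,$$
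and to prove that $v\geq1$ in $\cC^+$.

\medskip
\emph{The barrier.} With $c_0:=2^{-n-\alpha}/\Lambda$, define
$$\mu(t):=c_0\int_{B_1}(u(y,t)-4)^+dy,\qquad \theta(t):=\min\Big\{4,\int_{-\tau}^t\mu\Big\}-\frac{t+\tau}{\tau},$$
$$g(x,t):=\theta(t)-4|x|-1,\qquad w:=v-g.$$
Given $\tau$, we take $C_0:=4+4/(c_0|\cC^-|)$. Then $\int_{-\tau}^{-\tau/2}\mu\geq4$, so $\theta\geq3$ on $(-\tau/2,0)$ and $g\geq1$ in $\cC^+$. It remains to show that $w>0$ a.e.\ in $\cC$ for a suitable universal $\tau$. Observe that $\theta'\leq\mu-1/\tau$ and that, since $\theta\leq4$,
\begin{equation}\label{support}
w(x,t)<1\quad\Longrightarrow\quad |x|<1\ \text{ and }\ u(x,t)<4.
\end{equation}

\emph{The test function.} Let $p:=1+n/(2-\alpha)$. Its conjugate exponent $p'$ satisfies
\begin{equation}\label{exponent}
(n+\alpha-2)p'=n-\frac{(2-\alpha)^2}{n}<n.
\end{equation}
For $\epsilon\in(0,1)$ choose a smooth $h$ with $0\leq h'\leq1$, $h=\epsilon$ on $(-\infty,0]$ and $h=1$ on $[1,\infty)$. We use Lemma \ref{chain} with $f:=h^{-p-1}-1$, and write
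$$d:=h(w),\qquad \eta=d^{-p-1}-1,\qquad Y(t):=\int_{B_2}F(w)\,dx.$$
Since $h(s)^{-p}-1=p\int_s^\infty(f+1)h'\leq pF(s)+p$, we have
\begin{equation}\label{dY}
\int_{B_2}d^{-p}\,dx\leq C(1+Y).
\end{equation}
Here and below the constants do not depend on $\epsilon$ or $\tau$.

\medskip
\emph{The diffusion term.} Fix $t$. By the symmetry of $K$,
$$D(u,\eta)=\int_{\{\eta>0\}}\int_{\{y:\,\eta(y)<\eta(x)\}}(u(x)-u(y))(\eta(x)-\eta(y))K(x,y,t)\,dy\,dx.$$
Fix $x$ with $\eta(x)>0$, so that $|x|<1$ and $u(x)<4$ by (\ref{support}). We split the inner integral into three parts.

(a) $|y|\geq2$. Here $\eta(y)=0$, $u(x)-u(y)\leq4+u^-(y)$ and $|x-y|\geq|y|/2$. This part is at most $C\eta(x)$.

(b) $|y|<2$ and $u(y)\geq u(x)$. The integrand is nonpositive, and we keep only those $y\in B_1$ with $u(y)>4$. For them $\eta(y)=0$ by (\ref{support}), and $K\geq c_0$. This part is at most $-\mu(t)\eta(x)$.

(c) $|y|<2$ and $u(y)<u(x)$. Then $v(y)<v(x)$, whereas $\eta(y)<\eta(x)$ forces $w(y)>w(x)$. The two positive numbers $v(x)-v(y)$ and $w(y)-w(x)$ add up to $g(x)-g(y)\leq4|x-y|$. As $\phi$ and $h$ are $1$-Lipschitz,
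$$0<u(x)-u(y)\leq4|x-y|,\qquad 0<d(y)-d(x)\leq4|x-y|.$$
By Bernoulli's inequality,
$$\eta(x)-\eta(y)=(1+\eta(x))\bigg(1-\Big(\frac{d(x)}{d(y)}\Big)^{p+1}\bigg)\leq(p+1)(1+\eta(x))\frac{4|x-y|}{d(y)}.$$
So this part is at most $C(1+\eta(x))$ times
$$\int_{B_2}\frac{|x-y|^{2-n-\alpha}}{d(y)}\,dy\leq\int_{B_3}|z|^{(2-n-\alpha)p'}dz+\int_{B_2}d^{-p}\,dy\leq C(1+Y),$$
where we used Young's inequality, (\ref{exponent}) and (\ref{dY}).

Adding the three parts and integrating in $x$, we find a universal $C_1\geq1$ such that
$$D(u,\eta)\leq-\mu\int\eta\,dx+C_1(1+Y)\Big(1+\int\eta\,dx\Big).$$

\emph{Conclusion.} We insert this in (\ref{chaineq}) and use $\partial_tg\leq\mu-1/\tau$. The terms with $\mu$ cancel, leaving
\begin{equation}\label{ode}
Y'\leq C_1(1+Y)+\Big(C_1(1+Y)-\frac1\tau\Big)^+\int\eta\,dx.
\end{equation}
Choose $\tau:=1/(2C_1)$. The right-hand side of (\ref{ode}) is bounded for fixed $\epsilon$, and it is at most $1/\tau$ whenever $Y\leq1$. Let $\overline Y(t)$ be its integral from $-\tau$ to $t$. Since $w\geq1-\theta(t)$ and $\theta(-\tau)=0$, we have $Y(t)\to0$ as $t\downarrow-\tau$. Hence $Y\leq\overline Y$ a.e. The Lipschitz function $\overline Y$ starts at $0$ and has slope at most $1/\tau$ until it reaches $1$. Therefore $Y\leq1$ a.e.\ in $(-\tau,0)$.

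Finally, $d=\epsilon$ where $w\leq0$, so (\ref{dY}) gives $|\{w\leq0\}\cap\cC|\leq C\epsilon^p$. The function $w$ does not depend on $\epsilon$, and we let $\epsilon\to0$.
\end{proof}

\section{Oscillation decay}\label{osc-sect}

From now on $\beta$ satisfies (\ref{phi}) and $(u,v)$ is a bounded weak solution in $\Omega\times(0,T)$. Put
$$M:=\sup_{\R^n\times(0,T)}|u|,\qquad H:=\max\beta(M)-\min\beta(-M),$$
so that $\osc v\leq H$ and $2M\leq H/c_1$. Fix $Q_R(x_0,t_0)\subset Q$ with $R\leq1$.

Let $\lambda:=8^{-2/\alpha}$ and $r_k:=\lambda^kR/2$. Starting from $\kappa_0:=c_1$, define for $k\geq0$
$$\cC_k:=B_{2r_k}(x_0)\times(t_0-\tau\kappa_kr_k^\alpha,t_0),\qquad J_k:=\Big[\inf_{\cC_k}v,\ \sup_{\cC_k}v\Big],$$
$$\kappa_{k+1}:=\begin{cases}2\kappa_k&\text{if $\phi$ is $(2\kappa_k)^{-1}$-Lipschitz on $J_k$},\\ \kappa_k&\text{otherwise.}\end{cases}$$
The cylinders $\cC_k$ are nested and contained in $Q_R(x_0,t_0)$. By induction, $\phi$ is $\kappa_k^{-1}$-Lipschitz on $J_k$. The doubling serves only the H\"older estimate; for continuity one could keep $\kappa_k=c_1$ throughout.

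Let $\omega_k:=\osc_{\cC_k}u$ for $k\geq0$ and $\omega_k:=2M$ for $k<0$. For $k\geq0$ set
$$W_k:=\frac{|J_k|}{\kappa_k},\qquad S_k:=\sum_{j<k}2^{j-k}\omega_j,\qquad Z_k:=W_k+S_k.$$
Thus $W_k$ is the rescaled oscillation of the enthalpy. The number $S_k$ is an average of the earlier oscillations of the temperature, and $S_{k+1}=(S_k+\omega_k)/2$. Consequently
\begin{equation}\label{S}
0\leq S_k-\omega_k=2(S_k-S_{k+1}).
\end{equation}
Both $W_k$ and $S_k$ are nonincreasing, and $Z_0\leq2H/c_1$.

\begin{thm}\label{decay}
For every $k\geq0$ we have $\omega_k\leq C(Z_k-Z_{k+1})$.
\end{thm}

\begin{proof}
Write $J_k=[\underline v,\overline v]$. The infimum and supremum of $u$ in $\cC_k$ are $\underline u:=\phi(\underline v)$ and $\overline u:=\phi(\overline v)$. The map
$$(x,t)\mapsto(x_0+r_kx,\ t_0+\kappa_kr_k^\alpha t)$$
takes $\cC$ onto $\cC_k$. Since $\lambda\leq1/8$ and $\lambda^\alpha\leq1/4$, the image of $\cC^+$ contains $\cC_{k+1}$. In the new variables the pairs
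$$\Big(u-\underline u,\ \frac{v-\underline v}{\kappa_k}\Big)\qquad\text{and}\qquad\Big(\overline u-u,\ \frac{\overline v-v}{\kappa_k}\Big)$$
are bounded weak solutions in $\cC$ for the kernel $r_k^{n+\alpha}K$, which satisfies (\ref{kernel}) because $r_k\leq1$. Their nonlinearities, $\phi(\underline v+\kappa_ks)-\underline u$ and $\overline u-\phi(\overline v-\kappa_ks)$, vanish at $s=0$ and are nondecreasing and $1$-Lipschitz on $[0,W_k]$. Outside this interval we may redefine them to have slope one. So Lemma \ref{mlemma} applies to both pairs.

To estimate the tails, put $r_{-1}:=\infty$ and let $-1\leq j<k$. If $2r_{j+1}\leq|y-x_0|<2r_j$ and $t$ lies in the time interval of $\cC_k$, then $u(y,t)$ is within $\omega_j-\omega_k$ of $[\underline u,\overline u]$. In the new variables, the integral of $|y|^{-n-\alpha}$ over this region is at most $C\lambda^{\alpha(k-j-1)}\leq C2^{j-k}$. Each tail is therefore at most
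$$C\sum_{j<k}2^{j-k}(\omega_j-\omega_k)=C(S_k-\omega_k).$$

We now add the two inequalities given by Lemma \ref{mlemma}. Their left-hand sides sum to $\overline u-\underline u=\omega_k$, so
$$\omega_k\leq C\,\frac{|J_k|-|J_{k+1}|}{\kappa_k}+C(S_k-\omega_k).$$
Since $\kappa_{k+1}\geq\kappa_k$, the fraction is at most $W_k-W_{k+1}$. The theorem follows from (\ref{S}).
\end{proof}

\section{Continuity}\label{cont}

We keep the notation of \S\ref{osc-sect} and abbreviate $Q_r:=Q_r(x_0,t_0)$. Since $\kappa_k\geq c_1$,
\begin{equation}\label{incl}
\osc_{Q_r}u\leq\omega_k\qquad\text{for }r\leq\rho_k:=\tfrac12\tau^{1/\alpha}\lambda^kR.
\end{equation}

\begin{prop}\label{dini}
Under (\ref{phi}),
$$\int_0^R\osc_{Q_r}u\ \frac{dr}{r}\leq\frac{CH}{c_1},\qquad\text{and}\qquad \osc_{Q_r}u\leq\frac{CH}{c_1\log(R/r)}\quad\text{for }0<r<R.$$
\end{prop}

\begin{proof}
Summing Theorem \ref{decay} over $k$ gives $\sum_{k\geq0}\omega_k\leq CZ_0\leq CH/c_1$. By (\ref{incl}), the integral is at most $2M\log(R/\rho_0)+\log(1/\lambda)\sum_{k\geq0}\omega_k$. This proves the first bound. The second follows because $\osc_{Q_r}u$ is nondecreasing in $r$.
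\end{proof}

For the H\"older estimate we impose the condition of \cite[Proposition 6.2]{ACM}. It asks that $\beta$ be as in (ii) and that, for some $l\in(0,1]$,
\begin{equation}\label{pme}
(s_2-s_1)\inf_{[s_1,s_2]\setminus\{0\}}\beta'\geq l\,\big(\beta(s_2)-\beta(s_1)\big)\qquad\text{for }-M\leq s_1<s_2\leq M.
\end{equation}
This covers the porous medium case, in which $\beta'(s)$ is comparable to $|s|^{1/m-1}$, $m>1$, near $0$, and hence for all $0<|s|\leq M$. Indeed, on an interval $I$ with $\max_I|s|=\rho$, the function $|s|^{1/m-1}$ has infimum $\rho^{1/m-1}$. Its mean is at most $4m\rho^{1/m-1}$, as one sees by treating $|I|\leq\rho/2$ and $|I|>\rho/2$ separately.

\begin{prop}\label{holder}
If $\beta$ is as in {\rm(ii)} and satisfies (\ref{pme}), then
$$\osc_{Q_r}u\leq\frac{CH}{c_1}\Big(\frac rR\Big)^\gamma\qquad\text{for }0<r<R,$$
where $\gamma\in(0,1)$ is a universal multiple of $l$.
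\end{prop}

\begin{proof}
If $\kappa_{k+1}=2\kappa_k$, then $W_{k+1}\leq W_k/2$. If $\kappa_{k+1}=\kappa_k$, the mean value theorem shows that $\inf\beta'<2\kappa_k$ on $\phi(J_k)$. This interval has length $\omega_k$, so (\ref{pme}) gives $W_k\leq2\omega_k/l$. In both cases
$$W_k\leq\frac2l\,\omega_k+2(W_k-W_{k+1}).$$
By (\ref{S}) and Theorem \ref{decay},
$$Z_k\leq\Big(1+\frac2l\Big)\omega_k+2(Z_k-Z_{k+1})\leq\frac Cl(Z_k-Z_{k+1}).$$
Hence $\omega_k\leq Z_k\leq(1-l/C)^kZ_0$, and (\ref{incl}) completes the proof.
\end{proof}

We can now state the main theorem.

\begin{thm}\label{mth}
Let $K$ satisfy (\ref{kernel}). Let $\beta$ be as in {\rm(i)} or {\rm(ii)}, or more generally let it satisfy (\ref{phi}). Then every bounded weak solution $u$ of (\ref{problem}) agrees a.e.\ with a function that is continuous in $\Omega\times(0,T]$. In each cylinder $Q_R(x_0,t_0)\subset Q$ with $R\leq1$ it has the modulus of Proposition \ref{dini}. In case {\rm(ii)} under (\ref{pme}), and in particular in the porous medium case, it has the H\"older modulus of Proposition \ref{holder}.
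\end{thm}

\begin{proof}
Only the existence of a continuous representative is left to prove. Given $(x,t)\in Q$ and a small $r$, let $t_0:=\min\{T,t+c_1r^\alpha/2\}$. Up to a null set, $Q_r(x,t_0)$ is a neighborhood of $(x,t)$ in $Q$. Moreover $Q_R(x,t_0)\subset Q$ for some $R\leq1$ independent of $r$. By Proposition \ref{dini}, the essential upper and lower limits of $u$ at $(x,t)$ coincide. Their common value is a continuous function on $Q$, and it equals $u$ at every Lebesgue point.
\end{proof}

The estimates depend on $\beta$ only through $c_1$, $H$ and $l$. They therefore also hold uniformly for the regularized problems of \cite{ACM}, and for the limits of their solutions.

\section{Appendix}\label{App}

\begin{proof}[Proof of Lemma \ref{chain}]
Let $\zeta\geq0$ be Lipschitz with compact support in $\cC$. If $\chi:\cC\to[0,1]$ is a nonincreasing function of $v$, then $(u(x)-u(y))(\chi(x)-\chi(y))\leq0$ for $x,y\in B_2$. Hence, for a.e.\ $x,y\in\R^n$,
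\begin{equation}\label{dom}
(u(x)-u(y))\big((\chi\zeta)(x)-(\chi\zeta)(y)\big)K\leq|u(x)-u(y)|\,|\zeta(x)-\zeta(y)|K.
\end{equation}
The right-hand side is integrable in $(x,y,t)$, by the Cauchy--Schwarz inequality near the diagonal and by the boundedness of $u$ away from it. This bound justifies the uses of Fatou's lemma and Fubini's theorem below. In Steps 1 and 2 we show that, for every $k\in\R$,
\begin{equation}\label{entropy}
-\iint(k-v)^+\partial_t\zeta\,dx\,dt\leq\int D(u,\one_{\{v<k\}}\zeta)\,dt.
\end{equation}
In these two steps we subtract a constant from $u$ and $\phi$ so that $\phi(k)=0$, and we write $\phi^{-1}(0)=[k_1,k_2]$.

\medskip
\emph{Step 1: the levels $k_1$ and $k_2$.} Let $\psi:\R\to[0,1]$ be Lipschitz, nonincreasing and zero on $[1,\infty)$. The function $X(s):=\int_s^\infty\psi(\phi(\sigma))\,d\sigma$ is convex, so
$$X(v(t))-X(v(t-\delta))\leq-\psi(u(t))\big(v(t)-v(t-\delta)\big).$$
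For small $\delta>0$, multiply by $\zeta(t)/\delta$ and integrate. With $\Psi_\delta(t):=\delta^{-1}\int_t^{t+\delta}\psi(u)\zeta\,ds$, a shift in time and (\ref{weak}) give
$$-\iint X(v)\,\frac{\zeta(t+\delta)-\zeta(t)}{\delta}\,dx\,dt\leq\iint v\,\partial_t\Psi_\delta\,dx\,dt=\int D(u,\Psi_\delta)\,dt.$$
As $\delta\to0$ we have $\Psi_\delta\to\psi(u)\zeta$ in $L^2(-\tau,0;H^{\alpha/2}(\R^n))$. Therefore
$$-\iint X(v)\,\partial_t\zeta\,dx\,dt\leq\int D(u,\psi(u)\zeta)\,dt.$$
Now let $\psi$ tend pointwise to $\one_{(-\infty,0)}$, or to $\one_{(-\infty,0]}$. Then $X(s)$ tends to $(k_1-s)^+$, or to $(k_2-s)^+$, respectively. With $A_1:=\{u<0\}$ and $A_2:=\{u\leq0\}$, Fatou's lemma yields
\begin{equation}\label{ends}
-\iint(k_i-v)^+\partial_t\zeta\,dx\,dt\leq\int D(u,\one_{A_i}\zeta)\,dt,\qquad i=1,2.
\end{equation}
If $k=k_1$, as always happens in case (ii), this is (\ref{entropy}).

\medskip
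\emph{Step 2: the levels in between.} Let $A$ be a measurable set with $A_1\subset A\subset A_2$ in $\cC$. There $u^+$ vanishes on $A$ and $u^-$ vanishes off $A$, so
\begin{equation}\label{split}
\begin{split}
D(u,\one_A\zeta)&=-D(u^-,\zeta)+D(u^+,\one_A\zeta)+D(u^-,\one_{A^c}\zeta)\\
&=-D(u^-,\zeta)-\int q_A\zeta\,dx,
\end{split}
\end{equation}
where
$$q_A:=\one_A\int_{\R^n}u^+(y)K\,dy+\one_{A^c}\int_{\R^n}u^-(y)K\,dy\geq0.$$
Let $G$ be the distribution $\zeta\mapsto-\int D(u^-,\zeta)\,dt$ in $\cC$, and put
$$z_1:=(k_1-v)^+,\qquad z_2:=(k_2-v)^+-(k_2-k),\qquad q_i:=q_{A_i}.$$
By (\ref{ends}) and (\ref{split}), $q_i\in L^1_{\rm loc}(\cC)$ and $\partial_tz_i\leq G-q_i$ for $i=1,2$.

Mollify these two inequalities in $(x,t)$, denoting the mollification by a superscript $\delta$. Let $\Theta$ be smooth with $0\leq\Theta'\leq1$, and set $\vartheta:=\Theta'(z_2^\delta-z_1^\delta)$. Then
$$\partial_t\big[z_1^\delta+\Theta(z_2^\delta-z_1^\delta)\big]\leq G^\delta-(1-\vartheta)q_1^\delta-\vartheta q_2^\delta.$$
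First let $\delta\to0$. Then let $\Theta(s)\to s^+$, with $\Theta'\to\one_{(0,\infty)}$ pointwise. We obtain
$$\partial_t\max\{z_1,z_2\}\leq G-\one_{\{z_2\leq z_1\}}q_1-\one_{\{z_2>z_1\}}q_2.$$
On the left, $\max\{z_1,z_2\}=(k-v)^+$. Where $u\neq0$ we have $q_1=q_2=q_{\{v<k\}}$, and where $u=0$ we have $z_2-z_1=k-v$. So the right-hand side equals $G-q_{\{v<k\}}$. By (\ref{split}) this is (\ref{entropy}) for smooth $\zeta$, and mollification extends it to Lipschitz $\zeta$.

\medskip
\emph{Step 3: integration over the levels.} Let $0\leq\xi\in C_c^\infty(-\tau,0)$. For $k\geq0$ we use (\ref{entropy}) with
$$\zeta_k:=-\xi(t)f'(k-g(x,t)).$$
These functions are nonnegative and uniformly Lipschitz. They vanish for $|x|\geq1$, and they vanish identically when $k\geq1+\sup g$. Since $v\geq0$,
$$\int_0^\infty\one_{\{v<k\}}\zeta_k\,dk=\xi\eta,\qquad \int_0^\infty(k-v)^+\partial_t\zeta_k\,dk=\xi'F(v-g)+\xi\eta\,\partial_tg,$$
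the second identity by an integration by parts in $k$. Integrating (\ref{dom}) in $k$ shows that the integrand of $\xi D(u,\eta)$ has an integrable positive part. Integrating (\ref{entropy}) in $k$ gives
$$-\int\xi'\int_{B_2}F(v-g)\,dx\,dt\leq\int\xi\Big(\int_{B_2}\eta\,\partial_tg\,dx+D(u,\eta)\Big)dt,$$
which is (\ref{chaineq}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAO} N. Alibaud, B. Andreianov, A. Ouedraogo, \emph{Nonlocal dissipation measure and $L^1$ kinetic theory for fractional conservation laws}, arXiv:1910.09320.

\bibitem{AL} H. W. Alt, S. Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. 183 (1983), 311--341.

\bibitem{AC} I. Athanasopoulos, L. Caffarelli, \emph{Continuity of the temperature in boundary heat control problems}, Adv. Math. 224 (2010), 293--315.

\bibitem{ACM} I. Athanasopoulos, L. Caffarelli, E. Milakis, \emph{The two-phase Stefan problem with anomalous diffusion}, Adv. Math. 406 (2022); arXiv:2111.15600.

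\bibitem{CCV} L. Caffarelli, C. H. Chan, A. Vasseur, \emph{Regularity theory for parabolic nonlinear integral operators}, J. Amer. Math. Soc. 24 (2011), 849--869.

\bibitem{CE} L. Caffarelli, L. C. Evans, \emph{Continuity of the temperature in the two-phase Stefan problem}, Arch. Rational Mech. Anal. 81 (1983), 199--220.

\bibitem{C} J. Carrillo, \emph{Entropy solutions for nonlinear degenerate problems}, Arch. Ration. Mech. Anal. 147 (1999), 269--361.

\bibitem{FK} M. Felsinger, M. Kassmann, \emph{Local regularity for parabolic nonlocal operators}, Comm. Partial Differential Equations 38 (2013), 1539--1573.

\bibitem{KW} M. Kassmann, M. Weidner, \emph{The parabolic Harnack inequality for nonlocal equations}, Duke Math. J. 173 (2024).

\bibitem{KLP1} K. Kim, H.-S. Lee, H. Prasad, \emph{Logarithmic continuity for the nonlocal degenerate two-phase Stefan problem}, arXiv:2504.17383.

\bibitem{KLP2} K. Kim, H.-S. Lee, H. Prasad, \emph{Local H\"older regularity for nonlocal porous media and fast diffusion equations with general kernel}, arXiv:2504.15735.

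\bibitem{Li} Z. Li, \emph{Continuity of solutions to nonlocal nonlinear diffusion equations}, arXiv:2611.11235.

\bibitem{Liao} N. Liao, \emph{On the modulus of continuity of solutions to nonlocal parabolic equations}, arXiv:2401.01816.

\bibitem{M} J. Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. 17 (1964), 101--134.

\bibitem{PQR} A. de Pablo, F. Quir\'os, A. Rodr\'iguez, \emph{Nonlocal filtration equations with rough kernels}, arXiv:1509.09143.

\bibitem{SS} R. W. Schwab, L. Silvestre, \emph{Regularity for parabolic integro-differential equations with very irregular kernels}, arXiv:1412.3790.

\bibitem{S} L. Silvestre, \emph{On the differentiability of the solution to the Hamilton--Jacobi equation with critical fractional diffusion}, Adv. Math. 226 (2011), 2020--2039.

\end{thebibliography}

\end{document}
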